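\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\mc}{\mathcal}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bP}{\mathbf P}
\newcommand{\dd}{\,\mathrm d}
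\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{The optimal regularity of Rauzy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rauzy measure of a Pisot random substitution has a bounded density. Gohlke, Mitchell, Rust and Samuel asked when this density is continuous and how smooth it can be. We answer both questions for all compatible, unimodular, irreducible Pisot random substitutions. Continuity is equivalent to H\"older continuity, and to a decidable coincidence condition that does not involve the probabilities. The H\"older exponent in every $L^p$ is determined by the rate at which an explicit Markov chain forgets its initial state. In the uniform norm, it is always strictly smaller than $\log|\lambda_2|/\log|\lambda_d|$, where $\lambda_2$ and $\lambda_d$ are contracting eigenvalues of largest and smallest modulus. This bound is approached along the powers of every admissible matrix. In particular, no Rauzy density is Lipschitz. The density of the random tribonacci substitution turns out to be H\"older continuous, with derivative zero wherever the derivative exists.
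\end{abstract}

\maketitle

\section{Introduction}

Rauzy \cite{Rauzy} discovered that the tribonacci sequence is governed by a compact subset of the plane with fractal boundary. Sets of this kind are the bases of Markov partitions for toral automorphisms, and Bowen \cite{Bowen} showed that on the three-torus such partitions cannot be smooth. When a substitution is applied at random, as proposed by Godr\`eche and Luck \cite{GL}, the indicator function of its Rauzy fractal is blurred into a density. We determine how much smoothness can be gained in this way.

\subsection{Random substitutions and their Rauzy measures}

A \emph{random substitution} $\vartheta_\bP$ on $\A=\{1,\ldots,d\}$ replaces each letter $b$ of a word, independently, by a word from a finite set $\vartheta(b)$. The words are chosen with positive probabilities, which are recorded in $\bP$. The standard example is the \emph{random tribonacci substitution}
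\begin{equation}\label{EQ:trib}
1\mapsto\{12,21\},\qquad 2\mapsto\{13\},\qquad 3\mapsto\{1\}.
\end{equation}
Let $\psi(u)\in\Z^d$ be the vector of letter counts of a word $u$. We call $\vartheta_\bP$ \emph{compatible} if $\psi$ is constant on each $\vartheta(b)$. Its value there is the column $M\be_b$ of the \emph{substitution matrix} $M$.

Throughout, $d\geqslant2$ and $\vartheta_\bP$ is compatible, \emph{unimodular} and \emph{irreducible Pisot}. That is, $M$ is primitive, $|\det M|=1$, the characteristic polynomial of $M$ is irreducible over $\mathbb Q$, and its roots satisfy
\[
\lambda=\lambda_1>1>|\lambda_2|\geqslant\cdots\geqslant|\lambda_d|.
\]
Let $\bL$ and $\bR$ be positive left and right eigenvectors for $\lambda$. We write $\HH=\bL^\perp$ for the contracting hyperplane, $\pi$ for the projection onto $\HH$ along $\bR$, and $h$ for the restriction of $M$ to $\HH$.

For a word $v$ and a letter $a$, let $\mu_a(v)$ be the sum of the Dirac masses at $\pi\psi(u)$, over all prefixes of $v$ of the form $ua$. Gohlke, Mitchell, Rust and Samuel \cite{GMRS} proved that the weak limits
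\begin{equation}\label{EQ:limit}
\overline\mu_a=\lim_{n\to\infty}\frac{\mathbb E[\mu_a(\vartheta_\bP^n(b))]}{|\vartheta^n(b)|}
\end{equation}
exist, are non-zero and independent of $b$, and have bounded, compactly supported densities $f_a$. These are the \emph{Rauzy measures}. By a \emph{Rauzy density} we mean one of the functions $f_1,\ldots,f_d$ or their sum. Properties such as continuity refer to a suitable version of the density.

\subsection{The regularity problem}

Question~8.9 of \cite{GMRS} asks how smooth a Rauzy density is, and for general criteria that make it continuous. The motivation comes from diffraction. For a two-letter family containing the random Fibonacci substitution, Baake, Spindeler and Strungaru \cite{BSS} proved continuity, and deduced that the averaged structure is a model set with continuous weights. In the random Fibonacci case the problem reduces to a scalar Bernoulli-type convolution. We know of no earlier general criterion or general upper bound for the smoothness, and of no earlier proof of continuity for \eqref{EQ:trib}.

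The densities satisfy a refinement equation. For refinement equations on a lattice, regularity is described by joint spectral radii \cite{CP,DL,Jia}, and non-negative coefficients lead to products of stochastic matrices \cite{JZ,MP}. In that theory, the decay of differences of the iterated coefficients implies smoothness. The converse needs a hypothesis such as stability of the translates of the solution, and this hypothesis can fail. We follow the same scheme. The new point is that for Rauzy densities a very strong form of stability always holds.

\subsection{Outline and overview of main results}

A \emph{segment} is a pair $e=(\bv,a)\in\Z^d\times\A$, viewed as the lattice edge from $\bv$ to $\bv+\be_a$. It \emph{lies over} the points of the interval
\[
I(e)=[\bL\cdot\bv,\ \bL\cdot\bv+L_a).
\]
A word and a starting point determine a path of segments. The \emph{children} of $(\bv,b)$ are the segments on the paths that start at $M\bv$ and are spelled by words in $\vartheta(b)$. Iterating this gives the \emph{$n$-th descendants}.

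\begin{definition}
We say that $\vartheta$ has \emph{full coincidence} if for any two segments $e,e'$ there is an $n$ such that a common $n$-th descendant of $e$ and $e'$ lies over each point of $\lambda^n(I(e)\cap I(e'))$.
\end{definition}

The geometric coincidence condition for deterministic substitutions \cite{BK,IR} asks for this at one point of the intersection. Here it is required at all points.

\begin{theorem}\label{THM:A}
The following are equivalent.
\begin{enumerate}
\item One of the Rauzy densities of $\vartheta_\bP$ is continuous.
\item All Rauzy densities of $\vartheta_\bP$ are H\"older continuous.
\item $\vartheta$ has full coincidence.
\end{enumerate}
In particular, continuity does not depend on $\bP$. Condition (3) is decidable. Whether or not it holds, the Rauzy densities are Riemann integrable.
\end{theorem}

For $1\leqslant p\leqslant\infty$, the \emph{$L^p$-exponent} of a function $G$ is the supremum of all $\alpha\in[0,1]$ for which $\|G(\cdot+x)-G\|_p=O(|x|^\alpha)$. For $p=\infty$ this is the usual H\"older exponent. Following the random descendants of a segment over the points $t,\lambda t,\lambda^2t,\ldots$ gives a Markov chain. We let $\rho(p)$ be the exponential rate, measured in $L^p$ with respect to $t$, at which this chain forgets its initial segment; see Definition~\ref{DEF:rho} and Lemma~\ref{LEM:submult}.

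\begin{theorem}\label{THM:B}
All Rauzy densities of $\vartheta_\bP$ have the same $L^p$-exponent, namely
\[
\alpha_p=\frac{\log\rho(p)}{\log|\lambda_d|}.
\]
It is positive for every $p<\infty$.
\end{theorem}

The smoothness is limited by the matrix alone, and we identify the exact limit.

\begin{theorem}\label{THM:C}
Let $\alpha_*=\log|\lambda_2|/\log|\lambda_d|\in(0,1]$.
\begin{enumerate}
\item We have $\alpha_\infty\leqslant\alpha_2<\alpha_*$ and $\alpha_1\leqslant\alpha_*$.
\item No Rauzy density lies in the Sobolev space $W^{1,1}$. If $d\geqslant3$, none has bounded variation. If $\alpha_*=1$, the derivative of a Rauzy density vanishes at every point where it exists.
\item For every $\alpha<\alpha_*$ and all large $N$, there is a compatible random substitution with matrix $M^N$ whose Rauzy densities are $\alpha$-H\"older continuous.
\end{enumerate}
\end{theorem}

Section~\ref{S:prelim} contains the preliminaries. In Section~\ref{S:relations} we find all finite linear relations between translates of the $f_a$, and then all infinite relations along a stepped surface. Section~\ref{S:moduli} converts this into two-sided estimates for moduli of continuity and proves Theorem~\ref{THM:B}. Theorems~\ref{THM:A} and~\ref{THM:C} are proved in Sections~\ref{S:continuity} and~\ref{S:barrier}. In Section~\ref{S:examples} we show that \eqref{EQ:trib} has continuous densities, whereas a variant considered in \cite{GMRS} does not. Section~\ref{S:discussion} lists some open questions.

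\section{Preliminaries}\label{S:prelim}

The letter $C$ denotes positive constants that may change from line to line and never depend on $n$.

\subsection{The substitution matrix}

Put $\beta=|\lambda_2|$ and $\gamma=|\lambda_d|$. The space $\HH$ is a direct sum of invariant lines and planes, one for each real eigenvalue or pair of complex eigenvalues of $h$. We choose a Euclidean norm for which these are orthogonal and $h$ acts on each as a similarity. Then $\gamma|y|\leqslant|hy|\leqslant\beta|y|$. By unimodularity, $|\det h|=\lambda^{-1}$.

Let $\bL_j\in\C^d$ be a left eigenvector for $\lambda_j$, with $\bL_1=\bL$. Since $M$ has no non-trivial rational invariant subspace, the entries of each $\bL_j$, and those of $\bR$, are linearly independent over $\mathbb Q$. Hence $\pi$ and the maps $\bv\mapsto\bL_j\cdot\bv$ are injective on $\Z^d$, and $\pi(\Z^d)$ is dense in $\HH$. The next fact is due to Mignotte \cite{Mignotte}.

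\begin{lemma}\label{LEM:mult}
If $\lambda_1^{n_1}\cdots\lambda_d^{n_d}=1$ with $n_i\in\Z$, then $n_1=\cdots=n_d$.
\end{lemma}

\begin{proof}
Let $n_j$ be the smallest exponent. As $\det M=\pm1$, we have $\prod_{i\neq j}\lambda_i^{n_i-n_j}=\pm1$. Apply a Galois automorphism that sends $\lambda_j$ to $\lambda_1$. All remaining eigenvalues are sent into the open unit disc, so all exponents $n_i-n_j$ vanish.
\end{proof}

\subsection{Segments and stepped surfaces}

For $e=(\bv,a)$ we write $\pi e=\pi\bv$ and $e+\bu=(\bv+\bu,a)$. The \emph{stepped surface} $\Sigma_t$ is the set of segments lying over $t\in\R$; compare \cite{AI}. We also use its left limit
\[
\Sigma_t^-=\{(\bv,a):\bL\cdot\bv<t\leqslant\bL\cdot\bv+L_a\}.
\]
The map $\bv\mapsto(\bL\cdot\bv,\pi\bv)$ embeds $\Z^d$ as a lattice in $\R\times\HH$. Thus the number of $e\in\Sigma_t$ with $\pi e$ in a ball of given radius is bounded, uniformly in $t$ and in the centre of the ball.

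Let $q_{ab}(\bu)$ be the probability that $\vartheta_\bP(b)$ has a prefix $ua$ with $\psi(u)=\bu$. Define a matrix $Q$, indexed by segments, by
\[
Q\bigl((\bv,b),(M\bv+\bu,a)\bigr)=q_{ab}(\bu).
\]
Then $Q^n((\bv,b),g)$ is the probability that $g$ is on the path of $\vartheta_\bP^n(b)$ starting at $M^n\bv$. It is positive exactly when $g$ is an $n$-th descendant of $(\bv,b)$. The intervals along any one path of children of $e$ partition $\lambda I(e)$. Therefore $Q$ restricts to a stochastic matrix from $\Sigma_t$ to $\Sigma_{\lambda t}$, and every parent of a segment in $\Sigma_{\lambda t}$ belongs to $\Sigma_t$.

Fix an integer $K\geqslant1$ such that $|\pi\bu|\leqslant(1-\beta)K$ whenever some $q_{ab}(\bu)$ is positive. Every $n$-th descendant $g$ of $e$ satisfies
\begin{equation}\label{EQ:tube}
|\pi g-h^n\pi e|\leqslant(1-\beta^n)K.
\end{equation}
We call $e$ and $e'$ \emph{close} if $|\pi e-\pi e'|\leqslant2K+2$. By \eqref{EQ:tube}, the $n$-th descendants of close segments are close, and those of any two segments are close for large $n$. An \emph{overlap} is a pair of close segments whose intervals intersect. Up to translation there are finitely many overlaps.

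\subsection{Rauzy densities}

We use three facts from \cite[Propositions~5.6 and~5.7, Corollary~5.18]{GMRS}: the convergence \eqref{EQ:limit}, the existence of bounded densities, and the self-similarity of $(\overline\mu_a)_{a\in\A}$. Since $|\det h|=\lambda^{-1}$, the last of these reads
\begin{equation}\label{EQ:refine}
f_a(y)=\sum_{b\in\A}\sum_{\bu\in\Z^d}q_{ab}(\bu)\,f_b\bigl(h^{-1}(y-\pi\bu)\bigr).
\end{equation}
Identities between densities hold almost everywhere. By \eqref{EQ:refine}, each $f_a$ vanishes outside $\{|y|\leqslant K\}$. For a segment $e=(\bv,a)$, let $F_e(y)=f_a(y+\pi\bv)$.

\begin{lemma}\label{LEM:basic}
\leavevmode
\begin{enumerate}
\item If $g\in\Sigma_{\lambda^nt}$, then $F_g\circ h^n=\sum_{e\in\Sigma_t}Q^n(e,g)F_e$.
\item For every $\bv\in\Z^d$, we have $\sum_aF_{(\bv,a)}=\sum_aF_{(\bv-\be_a,a)}$.
\item The sum $\sum_{e\in\Sigma_t}F_e$ is a positive constant, independent of $t$.
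\end{enumerate}
\end{lemma}

\begin{proof}
For $g=(\bv',a)$, evaluate \eqref{EQ:refine} at $hy+\pi\bv'$ and substitute $\bu=\bv'-M\bv$, using $M\Z^d=\Z^d$. This gives (1) for $n=1$, and the general case follows by iteration.

For every word $v$, the sum $\sum_a\mu_a(v)*(\delta_0-\delta_{\pi\be_a})$ telescopes to $\delta_0-\delta_{\pi\psi(v)}$. Hence \eqref{EQ:limit} gives (2).

Let $S_t$ be the sum in (3), and let $\chi_t$ be the indicator function of $\{\bv:\bL\cdot\bv\leqslant t\}$. The indicator function of $\Sigma_t$ is $(\bv,a)\mapsto\chi_t(\bv)-\chi_t(\bv+\be_a)$. Thus
\[
S_t-S_{t'}=\sum_\bv(\chi_t-\chi_{t'})(\bv)\sum_a\bigl(F_{(\bv,a)}-F_{(\bv-\be_a,a)}\bigr)=0,
\]
where all sums are locally finite. It follows that $S_t(\cdot+\pi\bu)=S_{t+\bL\cdot\bu}=S_t$ for all $\bu\in\Z^d$. As $\pi(\Z^d)$ is dense, $S_t$ is constant.
\end{proof}

From now on, we rescale the $f_a$ by a common factor so that the constant in (3) equals $1$.

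\section{Linear relations between Rauzy densities}\label{S:relations}

\subsection{Finite relations}

Let $\Lambda$ be the ring of finite sums $c(k)=\sum_{\bu\in\Z^d}c_\bu\exp(k\cdot\bu)$, where $k\in\C^d$ and $c_\bu\in\C$. It is a ring of Laurent polynomials, and hence a unique factorisation domain. Let $\K$ be its field of fractions. The ring $\Lambda$ acts on functions on $\HH$ by $c\cdot G=\sum_\bu c_\bu G(\cdot-\pi\bu)$. For a row vector $\bc\in\Lambda^d$, we put $\bc\cdot f=\sum_ac_a\cdot f_a$. Define
\[
B_{ab}(k)=\sum_\bu q_{ab}(\bu)\exp(k\cdot\bu),\qquad \omega(k)=\bigl(1-\exp(k_a)\bigr)_{a\in\A},
\]
so that $B(0)=M$. Since $M$ is unimodular, replacing $k$ by $M^Tk$ is an automorphism of $\Lambda$. We can therefore define a semilinear map $T$ on $\K^d$, preserving $\Lambda^d$, by
\[
(T\bc)(M^Tk)=\bc(k)B(k).
\]
Equation \eqref{EQ:refine} and Lemma~\ref{LEM:basic}(2) become
\begin{equation}\label{EQ:T}
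(\bc\cdot f)\circ h=(T\bc)\cdot f,\qquad\omega\cdot f=0.
\end{equation}

\begin{prop}\label{PROP:irreducible}
If $\mc N$ is a $\K$-subspace of $\K^d$ with $\omega\in\mc N$ and $T\mc N\subseteq\mc N$, then $\mc N=\K\omega$ or $\mc N=\K^d$.
\end{prop}

\begin{proof}
Let $s=\dim\mc N$. Choose a generator $\Omega$ of the line $\bigwedge^s\mc N$ whose coordinates lie in $\Lambda$ and have no common factor. By invariance, there is an $\eta\in\K$ with
\begin{equation}\label{EQ:pluecker}
\Omega(k)\,\bigl(\textstyle\bigwedge^sB(k)\bigr)=\eta(k)\,\Omega(M^Tk).
\end{equation}
The left side has coordinates in $\Lambda$, and the coordinates of $\Omega(M^Tk)$ have no common factor. Hence $\eta\in\Lambda$.

Fix $j\in\{1,\ldots,d\}$. The numbers $\bL_j\cdot\bu$ are distinct for distinct $\bu$, so the entire function $z\mapsto\Omega(z\bL_j)$ is not identically zero. Write
\[
\Omega(z\bL_j)=z^{m_j}\Omega_j+O(z^{m_j+1}),\qquad\Omega_j\neq0.
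\]
Comparing the coefficients of $z^{m_j}$ in \eqref{EQ:pluecker} at $k=z\bL_j$ gives $\Omega_j(\bigwedge^sM)=\eta(0)\lambda_j^{m_j}\Omega_j$. The vectors $\bigwedge_{i\in S}\bL_i$ with $\#S=s$ form a basis of left eigenvectors of $\bigwedge^sM$, and their eigenvalues are distinct by Lemma~\ref{LEM:mult}. So $\Omega_j$ is a multiple of $\bigwedge_{i\in S_j}\bL_i$ for some set $S_j$ of cardinality $s$, and
\begin{equation}\label{EQ:eta}
\eta(0)=\lambda_j^{-m_j}\prod_{i\in S_j}\lambda_i.
\end{equation}
Moreover, $\omega\wedge\Omega=0$ and $\omega(z\bL_j)=-z\bL_j+O(z^2)$. Thus $\bL_j\wedge\Omega_j=0$, which means that $j\in S_j$.

If $\Omega(0)\neq0$, then every $\Omega_j$ equals $\Omega(0)$. All sets $S_j$ then coincide, so $s=d$.

If $\Omega(0)=0$, then $m_j\geqslant1$ for all $j$. Let $j\geqslant2$. By \eqref{EQ:eta} and Lemma~\ref{LEM:mult}, all entries of the vector
\[
\mathbf 1_{S_1}-m_1\be_1-\mathbf 1_{S_j}+m_j\be_j
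\]
are equal. Its first entry is at most $1-m_1\leqslant0$. Its $j$-th entry is $\mathbf 1_{S_1}(j)-1+m_j\geqslant\mathbf 1_{S_1}(j)$. Hence $j\notin S_1$. It follows that $S_1=\{1\}$ and $s=1$.
\end{proof}

A \emph{regularity class} is a complex vector space of compactly supported integrable functions on $\HH$ that is preserved by translations, by $G\mapsto G\circ h$, and by multiplication with smooth functions. One example is $\{0\}$. Others consist of the compactly supported functions that are continuous, lie in $W^{1,1}$, have bounded variation, or satisfy $\|G(\cdot+x)-G\|_p=O(|x|^\alpha)$ and lie in $L^p$.

\begin{corollary}\label{COR:all}
Let $\mc C$ be a regularity class. If $\bc\cdot f\in\mc C$ for some $\bc\in\Lambda^d\setminus\K\omega$, then $f_a\in\mc C$ for every $a$. In particular, $\bc\cdot f=0$ implies $\bc\in\K\omega$, and if one Rauzy density lies in $\mc C$, then all do.
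\end{corollary}

\begin{proof}
By \eqref{EQ:T}, Proposition~\ref{PROP:irreducible} applies to the $\K$-span of the $\Lambda$-module $\{\bc\in\Lambda^d:\bc\cdot f\in\mc C\}$. This span is therefore $\K^d$. Clearing denominators, we find for each $a$ a non-zero $c\in\Lambda$ with $c\cdot f_a\in\mc C$.

Choose a real linear functional $\ell$ on $\HH$ that is injective on $\pi(\Z^d)$. After multiplying $c$ by a unit, we have $c=1-c'$, where $\ell(\pi\bu)>0$ for every $\bu$ that occurs in $c'$. Then
\[
f_a=\sum_{i<N}(c')^i\cdot(c\cdot f_a)+(c')^N\cdot f_a.
\]
Multiply by a smooth compactly supported function that equals $1$ on the support of $f_a$. For large $N$ this removes the last term, so $f_a\in\mc C$.

For the final assertions, note that $f_a\neq0$, and that neither $\be_a$ nor $(1,\ldots,1)$ lies in $\K\omega$.
\end{proof}

\subsection{Infinite relations}

By a \emph{kernel} we mean a non-zero, compactly supported, finite signed measure on $\HH$. We pass from finite to infinite relations by counting dimensions in large boxes, in the spirit of the linear Garden of Eden theorem \cite{CC}. No growth condition is imposed on the coefficients.

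\begin{theorem}\label{THM:independence}
Let $\sigma$ be a kernel, and let $\Sigma$ be $\Sigma_t$ or $\Sigma_t^-$. If $w\colon\Sigma\to\R$ satisfies $\sum_{e\in\Sigma}w(e)\,\sigma*F_e=0$, then $w$ is constant.
\end{theorem}

\begin{proof}
Put $G_e=\sigma*F_e$. Convolution with $\sigma$ is injective on compactly supported functions, since their Fourier transforms are analytic. A vector in $\K\omega$ with vanishing first entry is zero. Hence, by Corollary~\ref{COR:all}, the functions $G_{(\bv,a)}$ with $a\neq1$ satisfy no non-trivial finite linear relation.

For a function $U$ on $\Z^d$ and a function $x$ on segments, set
\[
\nabla U(\bv,a)=U(\bv+\be_a)-U(\bv),\qquad
\curl_{ab}x(\bv)=x(\bv,a)+x(\bv+\be_a,b)-x(\bv+\be_b,a)-x(\bv,b).
\]
Extend $w$ by zero to all segments. We claim that all its curls vanish. Suppose instead that $\kappa=\curl_{ab}w\neq0$ for some $a,b$.

Let $D_N=\{\bv\in\Z^d:|\bL\cdot\bv|\leqslant N,\ |\pi\bv|\leqslant N\}$. Choose $r$ so large that $D_r$ contains the standard basis, that $w$ and $\kappa$ vanish where $|\bL\cdot\bv|>r$, and that $G_e(y)=0$ for $|y+\pi e|>r$. Consider
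\[
V_N=\Bigl\{x\in\R^{D_N\times\A}:\sum_ex(e)G_e=0\text{ on }\{|y|\leqslant N-r\}\Bigr\}.
\]
The functions $G_{(\bv,i)}$ with $\bv\in D_{N-2r}$ and $i\neq1$ are independent and supported in $\{|y|\leqslant N-r\}$. Hence
\begin{equation}\label{EQ:dim}
\dim V_N\leqslant d\,\#D_N-(d-1)\,\#D_{N-2r}=(1+o(1))\,\#D_N.
\end{equation}

Let $\Gamma\colon V_N\to\R^{D_{N-2r}}$ send $x$ to the restriction of $\curl_{ab}x$. The vectors $\nabla\delta_\bu$ with $\bu\in D_{N-r}$ are independent, lie in $V_N$ by Lemma~\ref{LEM:basic}(2), and are annihilated by $\Gamma$. Thus $\dim\ker\Gamma\geqslant\#D_{N-r}$.

We show that $\Gamma$ is onto. Each translate $w(\cdot-\bu)$ is again a relation between the $G_e$. If $|\bL\cdot\bu|\leqslant N-r$, restricting it to $D_N\times\A$ only discards segments with $|\pi e|>N$. The restriction therefore lies in $V_N$, and $\Gamma$ maps it to the restriction of $\kappa(\cdot-\bu)$. If $|\bL\cdot\bu|>N-r$, then $\kappa(\cdot-\bu)$ vanishes on $D_{N-2r}$. So the image of $\Gamma$ contains the restrictions of all translates of $\kappa$. If these did not span, there would be a finitely supported $\phi\neq0$ with
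\[
\sum_\bv\phi(\bv)\kappa(\bv-\bu)=0\qquad\text{for all }\bu\in\Z^d.
\]
Let $\bv_0$ be the unique minimiser of $\bL\cdot\bv$ on the support of $\phi$. Take $\varepsilon>0$ with $\bL\cdot(\bv-\bv_0)\geqslant\varepsilon$ on the rest of this support. Choose $\bv_1$ in the support of $\kappa$ such that $\bL\cdot\bv_1+\varepsilon$ exceeds the supremum of $\bL\cdot\bv$ over that support. For $\bu=\bv_0-\bv_1$, the sum reduces to $\phi(\bv_0)\kappa(\bv_1)\neq0$. Hence no such $\phi$ exists.

We obtain $\dim V_N\geqslant\#D_{N-r}+\#D_{N-2r}=(2+o(1))\,\#D_N$. This contradicts \eqref{EQ:dim} and proves the claim.

It follows that $w=\nabla U$ for some $U$. The set $\Sigma$ consists of the segments that lead from a lower half-space of $\Z^d$ to the complementary upper one. Two points of the lower half-space are joined inside it through their coordinatewise minimum, and two points of the upper one through their coordinatewise maximum. So $U$ is constant on each half-space, and $w$ is constant on $\Sigma$.
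\end{proof}

The theorem has a local and uniform version. We obtain it from compactly supported dual functions, as in the lattice case \cite{BR}.

\begin{lemma}\label{LEM:local}
Let $\sigma$ be a kernel and $r>0$. There are $C,Y>0$ such that for all $t\in\R$, all $w\colon\Sigma_t\to\R$ and all $e,e'\in\Sigma_t$ with $|\pi e-\pi e'|\leqslant r$,
\[
|w(e)-w(e')|\leqslant C\int_{|y+\pi e|\leqslant Y}\Bigl|\sum_{g\in\Sigma_t}w(g)\,\sigma*F_g(y)\Bigr|\dd y.
\]
\end{lemma}

\begin{proof}
The assertion is invariant under translation by $\Z^d$, which leaves finitely many pairs $(e,e')$. Fix one, and let $\Sigma\in\{\Sigma_t,\Sigma_t^-\}$ contain both segments. The vectors $(\int\varphi\,(\sigma*F_g))_{g\in\Sigma}$ with $\varphi\in C_c(\HH)$ form a subspace of the finitely supported vectors on $\Sigma$. Every linear functional on the latter space is given by a function on $\Sigma$. If it annihilates the subspace, this function is constant by Theorem~\ref{THM:independence}, so it annihilates $\delta_e-\delta_{e'}$. Hence there is a $\varphi\in C_c(\HH)$ with
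\[
\int\varphi\,(\sigma*F_g)=\delta_e(g)-\delta_{e'}(g)\qquad\text{for all }g\in\Sigma.
\]

Only finitely many segments $g$ lying over points near $t$ have $\sigma*F_g$ non-zero on the support of $\varphi$. So the function chosen for $\Sigma_t$ also works for $\Sigma_{t'}$ with $t'\in[t,t+\varepsilon)$, and the one chosen for $\Sigma_t^-$ works for $t'\in(t-\varepsilon,t)$, for some $\varepsilon>0$. The closure of $I(e)\cap I(e')$ is compact, so finitely many functions $\varphi$ suffice for all $t\in I(e)\cap I(e')$. The estimate follows from the identity $w(e)-w(e')=\int\varphi\sum_gw(g)\,\sigma*F_g$.
\end{proof}

\section{Moduli of continuity}\label{S:moduli}

\subsection{Comparing kernels}

For a kernel $\sigma$, let $\sigma_n$ be its image under $h^n$. By Lemma~\ref{LEM:basic}(1),
\begin{equation}\label{EQ:scaled}
(\sigma_n*F_g)\circ h^n=\sum_{e\in\Sigma_t}Q^n(e,g)\,\sigma*F_e\qquad\text{for }g\in\Sigma_{\lambda^nt}.
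\end{equation}
Given $w\colon\Sigma_t\to\R$ and $r>0$, put
\[
O_rw(y)=\max\{|w(e)-w(e')|:e,e'\in\Sigma_t,\ |y+\pi e|\leqslant K+r,\ |y+\pi e'|\leqslant K+r\}.
\]
By Lemma~\ref{LEM:basic}(3), the values of $\sum_ew(e)F_e$ are convex combinations of nearby coefficients. Its essential oscillation on the ball of radius $r$ about $y$ is therefore at most $O_rw(y)$. Likewise, if a kernel $\sigma'$ has total mass zero and is supported in $\{|x|\leqslant r\}$, then almost everywhere
\begin{equation}\label{EQ:upper}
\Bigl|\sum_{e\in\Sigma_t}w(e)\,\sigma'*F_e\Bigr|\leqslant\|\sigma'\|\,O_rw.
\end{equation}

\begin{prop}\label{PROP:compare}
Let $\sigma,\sigma'$ be kernels with $\sigma'(\HH)=0$, and let $G$ be a Rauzy density. There are $C,Y>0$ such that for all $n$ and almost every $y$,
\[
|\sigma'_n*G(y)|\leqslant C\int_{|x|\leqslant Y}|\sigma_n*G(y+h^nx)|\dd x.
\]
\end{prop}

\begin{proof}
All segments $(0,a)$ belong to $\Sigma_0$, so $G\circ h^n=\sum_{e\in\Sigma_0}w(e)F_e$ for some $w$. Apply \eqref{EQ:upper} at the point $h^{-n}y$, and bound the right side by Lemma~\ref{LEM:local}.
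\end{proof}

In particular, first differences of $G$ are controlled by second differences, at every place and scale. This is the source of the restrictions in Theorem~\ref{THM:C}.

\subsection{The exact exponent}

\begin{definition}\label{DEF:rho}
For $e,e'\in\Sigma_t$, let
\[
\Delta_n(e,e',t)=\frac12\sum_{g\in\Sigma_{\lambda^nt}}|Q^n(e,g)-Q^n(e',g)|
\]
be the total variation distance between the laws of their $n$-th descendants over $\lambda^nt$. We let $\rho_n(p)$ be the maximum, over all overlaps $(e,e')$, of the norm of $\Delta_n(e,e',\cdot)$ in $L^p(I(e)\cap I(e'))$.
\end{definition}

By \eqref{EQ:tube}, the number of non-zero terms in this sum is bounded independently of $n$.

\begin{lemma}\label{LEM:submult}
We have $\rho_{n+m}(p)\leqslant C\rho_n(p)\rho_m(p)$, with $C=1$ if $p=\infty$. Consequently, $\rho(p)=\lim_n\rho_n(p)^{1/n}$ exists, and $\rho(p)<1$ if and only if $\rho_n(p)\to0$.
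\end{lemma}

\begin{proof}
Let $(e,e')$ be an overlap. Dobrushin's inequality for stochastic matrices gives
\[
\Delta_{n+m}(e,e',t)\leqslant\Delta_n(e,e',t)\max_{g,g'}\Delta_m(g,g',\lambda^nt),
\]
where $g$ and $g'$ run over the $n$-th descendants of $e$ and $e'$ over $\lambda^nt$. These form a bounded number of overlaps, which settles the case $p=\infty$.

The endpoints of all $n$-th descendants of $e$ and $e'$ project under $\pi$ into a ball of bounded radius. Their values under $\bL$ are thus separated by a constant $\varepsilon>0$. These values cut $I(e)\cap I(e')$, after division by $\lambda^n$, into intervals $J$ of length at least $\varepsilon\lambda^{-n}$. On each $J$, the descendants in question and $\Delta_n(e,e',t)$ are constant. For $p<\infty$ we obtain
\[
\int_J\Delta_{n+m}^p\dd t\leqslant C\lambda^{-n}\rho_m(p)^p\,\Delta_n^p|_J\leqslant C\varepsilon^{-1}\rho_m(p)^p\int_J\Delta_n^p\dd t.
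\]
Now sum over $J$. The remaining statements follow from Fekete's lemma.
\end{proof}

We write $f=(f_a)_{a\in\A}$ and $\|f\|_p^p=\sum_a\|f_a\|_p^p$, with the usual modification for $p=\infty$.

\begin{theorem}\label{THM:moduli}
Let $1\leqslant p\leqslant\infty$.
\begin{enumerate}
\item There is a $C$ such that $\|f(\cdot+h^n\tau)-f\|_p\leqslant C\rho_n(p)$ for all $n$ and all $\tau\in\HH$ with $|\tau|\leqslant1$.
\item For every kernel $\sigma$, there is a $C$ such that $\rho_n(p)\leqslant C\|\sigma_n*f\|_p$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p<\infty$. Fix $a$, put $g=(0,a)$, and let $t\in\lambda^{-n}I(g)$. Define $w=Q^n(\cdot,g)$ on $\Sigma_t$, and
\[
E_a(t)=\lambda^{-n}\sum_{e,e'\in\Sigma_t\text{ close}}|Q^n(e,g)-Q^n(e',g)|^p.
\]
The pairs that occur in $O_1w(y)$ are close. Since $|\det h^n|=\lambda^{-n}$, equations \eqref{EQ:scaled} and \eqref{EQ:upper} give
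\begin{equation}\label{EQ:Eupper}
\|f_a(\cdot+h^n\tau)-f_a\|_p^p\leqslant C\lambda^{-n}\int(O_1w)^p\leqslant CE_a(t).
\end{equation}
In the other direction, apply Lemma~\ref{LEM:local} and H\"older's inequality to each term of $E_a(t)$. The balls of integration have bounded multiplicity, so \eqref{EQ:scaled} gives
\begin{equation}\label{EQ:Elower}
E_a(t)\leqslant C\|\sigma_n*f_a\|_p^p.
\end{equation}

Now average over $t\in\lambda^{-n}I(g)$, and sum over $a$ with weights $L_a$. The result is
\[
\Theta=\sum_{g\in\{0\}\times\A}\ \sum_{e,e'\text{ close}}\bigl|I(e)\cap I(e')\cap\lambda^{-n}I(g)\bigr|\;|Q^n(e,g)-Q^n(e',g)|^p.
\]
The summand is invariant under $(e,e',g)\mapsto(e+\bu,e'+\bu,g+M^n\bu)$. As $M$ is unimodular, each orbit contains exactly one triple in which $g$ starts at $0$, and exactly one in which $e$ starts at $0$. Hence
\[
\Theta=\sum_{\substack{(e,e')\text{ overlap}\\ e\in\{0\}\times\A}}\ \int_{I(e)\cap I(e')}\sum_{g\in\Sigma_{\lambda^nt}}|Q^n(e,g)-Q^n(e',g)|^p\dd t.
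\]
Both sums have a bounded number of non-zero terms, so $C^{-1}\rho_n(p)^p\leqslant\Theta\leqslant C\rho_n(p)^p$. The two assertions now follow from \eqref{EQ:Eupper} and \eqref{EQ:Elower}. For $p=\infty$, replace sums and averages by suprema.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:B}]
By Corollary~\ref{COR:all}, every Rauzy density has the same $L^p$-exponent as the vector $f$. If $\gamma^{n+1}<|x|\leqslant\gamma^n$, then $x=h^n\tau$ with $|\tau|\leqslant1$. Thus $\|f(\cdot+x)-f\|_p\leqslant C\rho_n(p)$.

Conversely, take a unit vector $\tau$ in the invariant line or plane of $\lambda_d$, and let $\sigma=\delta_{-\tau}-\delta_0$. Then $x=h^n\tau$ has length $\gamma^n$, and $\rho_n(p)\leqslant C\|f(\cdot+x)-f\|_p$.

A non-zero function with compact support cannot satisfy $\|f(\cdot+x)-f\|_p=o(|x|)$. The two estimates therefore give the formula for $\alpha_p$. If $p<\infty$, continuity of translation in $L^p$ shows that $\rho_n(p)\to0$, so $\rho(p)<1$.
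\end{proof}

\section{Continuity of Rauzy densities}\label{S:continuity}

\begin{proof}[Proof of Theorem~\ref{THM:A}]
Observe that $\Delta_n(e,e',t)$ is non-increasing in $n$, and takes finitely many values as $t$ varies, each on a union of intervals. It is less than $1$ exactly when $e$ and $e'$ have a common $n$-th descendant over $\lambda^nt$.

Assume (3). There are finitely many overlaps up to translation, so $\rho_n(\infty)<1$ for some $n$. Then $\rho(\infty)<1$ by Lemma~\ref{LEM:submult}, and (2) follows from Theorem~\ref{THM:B}. Clearly (2) implies (1).

Assume (1). By Corollary~\ref{COR:all}, all $f_a$ are continuous, and hence uniformly continuous. By Theorem~\ref{THM:moduli}(2), $\rho_n(\infty)<1$ for some $n$. This is the condition of full coincidence for all overlaps. It extends to arbitrary pairs of segments, since their descendants eventually become close.

We turn to decidability. A \emph{state} is a pair $(A,A')$ of non-empty sets of segments, taken up to translation, such that the segments in $A\cup A'$ are pairwise close and their intervals have a non-empty intersection $J$. There are finitely many states. For each $t\in J$, the children of $A$ and of $A'$ over $\lambda t$ form a \emph{successor} state, with its own interval $J_1\subseteq\lambda J$. Every point of $\lambda^{-1}J_1$ produces this same successor, because each path of children has just one segment over a given point. Hence every finite path in the graph of states is realised by some $t$.

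It follows that full coincidence fails if and only if there are arbitrarily long paths through states with $A\cap A'=\varnothing$. This happens exactly when such states form a cycle. The graph is finite and can be computed by comparing algebraic numbers, so the condition is decidable.

Finally, let $\omega_n(y)$ be the essential oscillation of $f_a$ on $y+h^n\{|x|\leqslant1\}$. With $w$ as in the proof of Theorem~\ref{THM:moduli}, we have $\omega_n(h^ny)\leqslant O_1w(y)$. That proof gives $\int\omega_n\leqslant C\rho_n(1)$, which tends to $0$. So the essential upper and lower limits of $f_a$ agree almost everywhere. The essential upper limit is then a bounded version of $f_a$ that is continuous almost everywhere.
\end{proof}

In the continuous case, the expected inflation word is uniformly and exponentially close to the model set weighted by the Rauzy densities. This extends the picture of \cite{BSS}.

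\begin{corollary}
Suppose that $\vartheta$ has full coincidence. If $0\leqslant\bL\cdot\bv<\lambda^nL_b$, then
\[
\bigl|Q^n((0,b),(\bv,a))-f_a(\pi\bv)\bigr|\leqslant\rho_n(\infty).
\]
\end{corollary}

\begin{proof}
Let $g=(\bv,a)$ and $t=\lambda^{-n}\bL\cdot\bv$. By continuity, Lemma~\ref{LEM:basic} holds at every point, so $f_a(\pi\bv)=\sum_{e\in\Sigma_t}Q^n(e,g)F_e(0)$. This is a convex combination over segments $e$ that form an overlap with $(0,b)$.
\end{proof}

\section{The limit of smoothness}\label{S:barrier}

\subsection{Obstructions}

Let $\HH_2\subseteq\HH$ be the invariant line or plane of $\lambda_2$, and let $\nu$ be the uniform probability measure on its unit ball. The kernel $\sigma=\delta_0-\nu$ annihilates affine functions, and $\sigma_n$ is $\sigma$ scaled by $\beta^n$.

\begin{proof}[Proof of Theorem~\ref{THM:C}(1)]
Let $\tau\in\HH_2$ be a unit vector and $x=h^n\tau$. For $m=\lceil(2K+1)\beta^{-n}\rceil$, the functions $f$ and $f(\cdot+mx)$ have disjoint supports. So $2\|f\|_1\leqslant m\|f(\cdot+x)-f\|_1$, and Theorem~\ref{THM:moduli}(1) gives
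\begin{equation}\label{EQ:trivial}
\rho_n(1)\geqslant C^{-1}\beta^n.
\end{equation}
Hence $\alpha_1\leqslant\alpha_*$. Since $f$ has compact support, we also have $\alpha_\infty\leqslant\alpha_2$. It remains to show that $\rho(2)>\beta$.

For $\xi\in\HH$, let $z=z(\xi)$ be the length of its orthogonal projection onto $\HH_2$. The Fourier transform $\widehat{\sigma_n}(\xi)$ is real, and lies between two positive constant multiples of $\min(1,\beta^nz)^2$. Splitting the following sum at $\beta^jz=1$ into two geometric series, we find
\[
\sum_{j=0}^n\beta^{-2j}\min(1,\beta^jz)^4\leqslant C\beta^{-2n}\min(1,\beta^nz)^2.
\]
Put $a_n=\beta^{-2n}\rho_n(2)^2$. Both parts of Theorem~\ref{THM:moduli} and Plancherel's theorem now give
\begin{align*}
\sum_{j=0}^na_j&\leqslant C\sum_{j=0}^n\beta^{-2j}\int\widehat{\sigma_j}^{\,2}|\widehat f|^2
\leqslant C\beta^{-2n}\int\widehat{\sigma_n}\,|\widehat f|^2\\
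&\leqslant C\beta^{-2n}\int\|f(\cdot+h^n\tau)-f\|_2^2\dd\nu(\tau)\leqslant Ca_n.
\end{align*}
Since $a_0>0$, the partial sums grow exponentially, and hence so does $a_n$. Thus $\rho(2)>\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:C}(2)]
Suppose that one Rauzy density lies in $W^{1,1}$. By Corollary~\ref{COR:all}, all do. We have $\|\sigma_n*G\|_1\leqslant\beta^n\|\nabla G\|_1$ for $G\in W^{1,1}$, and $\|\sigma_n*G\|_1=O(\beta^{2n})$ for smooth compactly supported $G$. By approximation, $\|\sigma_n*f\|_1=o(\beta^n)$. This contradicts \eqref{EQ:trivial} and Theorem~\ref{THM:moduli}(2).

Next, let $\alpha_*=1$, so that $h$ is a similarity, and suppose that a Rauzy density $G$ is differentiable at $y_0$. Then $\sigma_n*G=o(\beta^n)$, uniformly on balls of radius $O(\beta^n)$ about $y_0$. By Proposition~\ref{PROP:compare}, for each fixed $\tau$, the same holds almost everywhere for $G(\cdot+h^n\tau)-G$. Thus $DG(y_0)h^n\tau=o(\beta^n)$ for every $\tau$, which forces $DG(y_0)=0$.

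Finally, let $d\geqslant3$, and suppose that a Rauzy density $G$ has bounded variation. Then $\alpha_1=1$, and so $\beta=\gamma$. Apply Lemma~\ref{LEM:mult} to $\lambda_2\overline{\lambda_2}=\lambda_j\overline{\lambda_j}$. It shows that $\lambda_j\in\{\lambda_2,\overline{\lambda_2}\}$ for all $j\geqslant2$, so $d=3$. The same lemma shows that $\lambda_2/\lambda_3$ is not a root of unity. Hence $\beta^{-1}h$ is an irrational rotation of the plane.

Fix a unit vector $\tau$ and an open set $U\subseteq\HH$. Proposition~\ref{PROP:compare} gives
\[
\int_U|G(y+h^n\tau)-G(y)|\dd y\leqslant C\int_{U_n}|G(y+h^n\tau^\perp)-G(y)|\dd y,
\]
where $U_n$ is the $Y\beta^n$-neighbourhood of $U$, and $C$ does not depend on $U$. Given a unit vector $x$, divide by $\beta^n$ and pass to the limit along a sequence with $\beta^{-n}h^n\tau\to x$. We obtain $|\partial_xG|(U)\leqslant C|\partial_{x^\perp}G|(\overline U)$. Thus $|\partial_xG|\leqslant C|\partial_{x^\perp}G|$ as measures.

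Write $DG=\zeta\,|DG|$ with a unit vector field $\zeta$. At $|DG|$-almost every point, $|\zeta\cdot x|\leqslant C|\zeta\cdot x^\perp|$ for a countable dense set of unit vectors $x$, and hence for all of them. This fails for $x=\zeta$. So $DG=0$, which is impossible.
\end{proof}

\subsection{Sharpness}

We obtain almost optimal examples by randomising the starting point of a cutting sequence.

\begin{proof}[Proof of Theorem~\ref{THM:C}(3)]
For almost every $x\in\HH$, the line $x+\R\bR$ passes from one cube $\bv+[-\frac12,\frac12]^d$ to the next through a facet. As $\bR$ is positive, the centres of the cubes it meets form a bi-infinite path $\mc P_x$ of segments. We have $\mc P_x+\bu=\mc P_{x+\pi\bu}$. The path visits $\bv$ if and only if $x-\pi\bv$ lies in $W=\pi([-\frac12,\frac12]^d)$. Choose $\varepsilon>0$ such that $W$ contains the ball of radius $2\varepsilon$ about $0$.

Let $x$ be uniformly distributed on the ball of radius $\varepsilon$ about $0$, and let $N$ be so large that $|h^N\pi\be_b|<\varepsilon$ for all $b$. Almost surely, $\mc P_x$ visits both $0$ and $M^N\be_b$. Define the random image of $b$ to be the word spelled by $\mc P_x$ between these two points. Keeping the words of positive probability, we obtain a compatible random substitution with matrix $M^N$. It is unimodular and irreducible Pisot, since the numbers $\lambda_i^N$ are distinct by Lemma~\ref{LEM:mult}. The vertices of $\mc P_x$ project into $x-W$, so the constant $K$ can be chosen independently of $N$.

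For this random substitution, the random child of $e\in\Sigma_t$ over $\lambda^Nt$ is the segment of $\mc P_{x+h^N\pi e}$ over that point. It depends on $e$ only through the random variable $x+h^N\pi e$. For an overlap $(e,e')$, the distance $\Delta_1(e,e',t)$ is therefore at most the total variation distance between the laws of $x+h^N\pi e$ and $x+h^N\pi e'$. This is at most $C\beta^N$, with $C$ independent of $N$. By Lemma~\ref{LEM:submult} and Theorem~\ref{THM:B},
\[
\alpha_\infty\geqslant\frac{\log(C\beta^N)}{\log\gamma^N},
\]
and the right side tends to $\alpha_*$ as $N\to\infty$.
\end{proof}

\section{Examples}\label{S:examples}

Full coincidence can often be checked by hand, with a variant of the balanced pair method \cite{SS}. Fix a \emph{marginal} $\theta$ of $\vartheta$, that is, a substitution with $\theta(b)\in\vartheta(b)$ for all $b$. We identify words with paths starting at $0$. For words with $\psi(u)=\psi(v)$, write $u\succ v$ if, for some $n$, every segment of $\theta^n(v)$ is an $n$-th descendant of a segment of $u$. This property persists for larger $n$ and is preserved under concatenation of pairs. Also, if $u'\in\vartheta^k(u)$ and $u'\succ\theta^k(v)$, then $u\succ v$.

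\begin{lemma}\label{LEM:catch}
Let $\mc B$ be a set of pairs of words that contains all pairs $(ab,ba)$ with $a\neq b$. Suppose that for each $(u,v)\in\mc B$ we have $u\succ v$, and that $(\theta(u),\theta(v))$ is a concatenation of pairs from $\mc B$ and pairs $(a,a)$. Then $\vartheta$ has full coincidence.
\end{lemma}

\begin{proof}
Write $u\gg v$ if $\theta^k(u)\succ\theta^k(v)$ for all $k\geqslant0$. This relation is transitive, is preserved under concatenation, and holds for all pairs $(ab,ba)$. It therefore holds whenever $\psi(u)=\psi(v)$.

Any two segments $e,e'$ lie on paths $u,v$ with common endpoints, and after a translation these start at $0$. Let $n$ witness $u\succ v$, and let $t\in I(e)\cap I(e')$. The segment of $\theta^n(v)$ over $\lambda^nt$ is a descendant of $e'$. It is also a descendant of the segment of $u$ over $t$, which is $e$.
\end{proof}

For the random Fibonacci substitution $1\mapsto\{12,21\}$, $2\mapsto\{1\}$, take $\theta(1)=12$ and $\mc B=\{(12,21),(21,12)\}$. We have $21\succ12$ since $\theta(12)=121\in\vartheta(21)$. Then $12\succ21$ follows from $(\theta(12),\theta(21))=(1,1)(21,12)$. This recovers the continuity proved in \cite{BSS}.

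\begin{example}[Random tribonacci]\label{EX:trib}
Let $\vartheta$ be given by \eqref{EQ:trib}, and let $\theta(1)=12$. Under $\theta$,
\begin{gather*}
(12,21)\mapsto(1,1)(213,312),\qquad(213,312)\mapsto(1,1)(3121,1213),\\
(3121,1213)\mapsto(1,1)(12,21)(13,31)(12,21),\\
(13,31)\mapsto(1,1)(21,12),\qquad(23,32)\mapsto(1,1)(31,13).
\end{gather*}
Let $\mc B$ consist of these five pairs, in both orders. We have $31\succ13$ because $\theta(13)=121\in\vartheta(31)$. The word $121\,13\,21$ lies in both $\vartheta^2(21)$ and $\vartheta(3121)$, while $\theta^2(12)=\theta(1213)=121\,31\,21$. So $13\succ31$ implies $21\succ12$ and $3121\succ1213$. The displayed rules then give all remaining cases.

To prove $13\succ31$, normalise $\bL=(1,\lambda-1,\lambda^{-1})$, where $\lambda^3=\lambda^2+\lambda+1$. The chain $13\mapsto121\mapsto121321\mapsto12131211321$ shows that
\[
\theta^3(1)\,13\,21\in\vartheta^3(13),\qquad\text{whereas}\qquad\theta^3(31)=\theta^3(1)\,31\,21.
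\]
By iteration, all but at most two segments of $\theta^{3k}(31)$ are descendants of $13$. The two exceptions lie over $\lambda^{3k}J_k$, where the intervals $J_k$ shrink to the solution $t_*$ of $\lambda^3t=\lambda^3+t$. Thus $t_*=1+x$, with $x=1/(\lambda^3-1)$.

Label a segment over a given point by $[a,s]$ if it has letter $a$ and the point is at distance $s$ from the left end of its interval. Two segments over the same point are equal exactly when their labels are. Over $t_*$, the paths $13$ and $31$ have labels $[3,x]$ and $[1,\lambda^2x]$. Using $\lambda^3x=1+x=L_2+\lambda x$, we find the following chains of children over the points $\lambda^nt_*$:
\begin{align*}
[3,x]&\to[1,\lambda x]\to[1,\lambda^2x]\to[1,\lambda x]\to[1,\lambda^2x]\to[1,\lambda x],\\
[1,\lambda^2x]&\to[2,x]\to[1,\lambda x]\to[1,\lambda^2x]\to[2,x]\to[1,\lambda x].
\end{align*}
The second chain uses only $\theta$. The first uses $1\mapsto21$ in its third and fifth steps. So the segment of $\theta^5(31)$ over $\lambda^5t_*$ is a descendant of $13$. Its interval contains $\lambda^5t_*$ as an interior point, and hence contains $\lambda^5J_k$ for large $k$. The two exceptional segments then descend from it, which proves $13\succ31$.

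Therefore the random tribonacci substitution has H\"older continuous Rauzy densities, for all non-degenerate probabilities. As $\alpha_*=1$ here, their derivatives vanish wherever they exist. They are not of bounded variation.
\end{example}

\begin{example}
Consider the variant $1\mapsto\{12\}$, $2\mapsto\{13,31\}$, $3\mapsto\{1\}$ from \cite[Section~8]{GMRS}. We keep the notation of Example~\ref{EX:trib}, and note that $\lambda x<L_3$. The only transitions available from the two labels over $t_*$ are
\[
[3,x]\to[1,\lambda x],\qquad[2,x]\to[1,\lambda x]\text{ or }[3,\lambda x],\qquad[1,\lambda x],[3,\lambda x]\to[1,\lambda^2x]\to[2,x].
\]
Whichever choices are made, the second entry cycles through $x,\lambda x,\lambda^2x$. The segments $[3,x]$ and $[1,\lambda^2x]$ start at different places in this cycle, so they never have a common descendant over $\lambda^nt_*$. By Theorem~\ref{THM:A}, no Rauzy density of this random substitution is continuous, for any choice of probabilities.
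\end{example}

\section{Discussion and open questions}\label{S:discussion}

Our proofs make no tiling or spectral assumption on the marginals of $\vartheta$, and they allow $\vartheta$ to be deterministic. In that case $\Delta_n$ only takes the values $0$ and $1$. The inequality $\rho(1)<1$ then gives the geometric coincidence condition, which by \cite{BK} is equivalent to pure discrete spectrum. In this sense, Theorem~\ref{THM:independence} contains the unimodular case of the Pisot substitution conjecture, a consequence that we have not used. Coincidence over almost every $t$ does not decide continuity, as the two examples above show. The regularity theory rests on the independence statement for every $t$ and every kernel.

Theorem~\ref{THM:B} expresses the H\"older exponent as a growth rate of products of finitely many stochastic matrices. It does not provide a closed formula.

\begin{question}
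Is $\rho(\infty)$ always attained along a cycle in the graph of states from Section~\ref{S:continuity}? What is its value for the random tribonacci substitution?
\end{question}

The function $p\mapsto p\alpha_p$ is the natural candidate for a multifractal free energy.

\begin{question}
Does the Legendre transform of this function describe the pointwise H\"older exponents of a continuous Rauzy density when $\alpha_*=1$?
\end{question}

We have used unimodularity throughout. Without it, the natural internal space has a non-Archimedean factor, and the densities on $\HH$ are averages over that factor. Such averaging may increase smoothness.

\begin{question}
Can a non-unimodular, irreducible Pisot random substitution have continuously differentiable Rauzy densities on $\HH$?
\end{question}

\end{document}
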